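# Spin(7)-manifolds with parallel torsion: a short proof and a correction of Puhle's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puhle's theorem states that a Spin(7)-manifold with nonzero parallel torsion and non-Abelian isotropy algebra has two parallel spinors and is a Riemannian product or naturally reductive. We give a short argument from Schur's lemma and the first Bianchi identity, with no hypothesis on the isotropy algebra. It proves the spinor statement in full, and it proves the dichotomy outside one explicit family. This exception is necessary: the family contains a compact counterexample to the original statement.

## 1. Introduction

A Spin(7)-manifold $(M^8,g,\Phi)$ has a unique metric connection $\nabla=\nabla^g+\frac12T$ that preserves $\Phi$ and has totally skew-symmetric torsion $T$ [Iv]. It is called the characteristic connection. We write $R$ for its curvature, $\mathfrak h$ for its holonomy algebra, and $\mathfrak{iso}(T)$ for the stabilizer of $T$ in $\mathfrak{spin}(7)$. As in the geometric theorems of [P], we assume:

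$$M\text{ is connected, complete and simply connected},\qquad \nabla T=0,\qquad T\ne0.\tag{$\star$}$$

### Previous results

The main theorem of Puhle [P] asserts that, if $\mathfrak{iso}(T)$ is non-Abelian, then $M$ has two $\nabla$-parallel spinors and is a Riemannian product or a naturally reductive homogeneous space. His proof lists the possible isotropy algebras using Dynkin's classification. It then solves spinorial equations for each pair of isotropy and holonomy algebras and examines the resulting cases. I know of no other proof, and of no earlier correction.

There is now a general structure theory of parallel skew torsion [CS, CMS, MSc1]. Moroianu and Semmelmann [MSe] used it to classify the $\mathrm G_2$ case, up to naturally reductive, torsion-free and nearly parallel structures. Moroianu and Schwahn [MSc2] classified the Spin(7) case under the extra assumption $dT=0$.

### Results of this paper

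Let $N_1,N_2$ be complete, simply connected Sasakian manifolds of dimensions $5$ and $3$. Denote their contact forms by $\eta_i$, their transverse Kähler metrics by $g_i$, their transverse Kähler forms by $\omega_i=\frac12d\eta_i$, and their transverse Ricci forms by $\rho_i$. For a positive definite symmetric $2\times2$ matrix $q$, the *twisted product* $N_1\times_qN_2$ is the manifold $N_1\times N_2$ with

$$g_q=g_1+g_2+\sum_{i,j}q_{ij}\,\eta_i\otimes\eta_j,\qquad T_q=2\sum_{i,j}q_{ij}\,\eta_i\wedge\omega_j.\tag{1}$$

Call it *admissible* if

$$\rho_1=4(2q_{11}+q_{12})\,\omega_1,\qquad \rho_2=4(2q_{12}+q_{22})\,\omega_2.\tag{2}$$

**Theorem A.** *Assume $(\star)$. Then $M$ has two linearly independent $\nabla$-parallel spinors, and at least one of the following holds.*

- **(I)** *$\nabla R=0$, and $M$ is a naturally reductive homogeneous space.*
- **(II)** *$M$ is a Riemannian product $\mathbb R\times Y^7$, and $T$ is the parallel characteristic torsion of a $\mathrm G_2$-structure on $Y$.*
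- **(III)** *$(M,g,T)$ is an admissible twisted product.*

**Theorem B.** *Every admissible twisted product carries a Spin(7)-structure with metric $g_q$ and characteristic torsion $T_q$. This structure satisfies $(\star)$ and has non-Abelian isotropy algebra. The metric is a Riemannian product if and only if $q_{12}=0$. There is a compact admissible twisted product that is neither a Riemannian product nor homogeneous.*

So **the dichotomy as stated in [P] is false**. Theorem A proves it, without the non-Abelian hypothesis, for every $M$ other than the admissible twisted products with $q_{12}\ne0$. Section 6 recovers the finer geometric theorems of [P], including its uniqueness statements.

The proof uses no classification of subalgebras or holonomy groups and no explicit spin representation. Puhle's list of isotropy algebras and his tables of torsion and Ricci tensors are not needed, and are not rederived here.

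Two ideas are borrowed. The use of $\nabla R$ as an algebraic curvature tensor comes from Cleyton and Swann [CS]. The decomposition of $T$ along the support of an ideal of $\mathfrak h$ comes from Cleyton, Moroianu and Semmelmann [CMS]. We prove what we need of both. The simplification comes from Lemmas 1 and 2 below, which reduce the problem to a dimension count.

Metrics of the form (1) go back to Tsukada and to Lee, Park and Sekigawa; see [LPS]. Zhao and Zheng [ZZ] met their six-dimensional analogues in the study of parallel Bismut torsion.

## 2. Standard tools

Put $V=T_pM$. Since $M$ is simply connected, parallel tensors, spinors and subbundles correspond to $\mathfrak h$-invariant ones at $p$. "Invariant" means $\mathfrak h$-invariant unless stated otherwise.

We identify vectors with covectors, and 2-forms with skew endomorphisms by $\alpha(X,Y)=g(\alpha X,Y)$. We write $T_X=X\lrcorner T$ and $T(X,Y)=T_XY$. The action of $\alpha\in\mathfrak{so}(V)$ on tensors is denoted by $\alpha_*$.

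**Spinors** (see [LM]). The real Clifford algebra of $V$ is $\mathrm{End}(\Delta^+\oplus\Delta^-)$, where $\dim\Delta^\pm=8$. Vectors act skew-symmetrically and exchange $\Delta^+$ and $\Delta^-$. Hence 2-forms act skew-symmetrically and 3-forms symmetrically.

The Spin(7)-structure is given by a parallel unit spinor $\psi\in\Delta^+$, and $\mathfrak{spin}(7)=\{\alpha\in\Lambda^2V:\alpha\cdot\psi=0\}$. The map $X\mapsto X\cdot\psi$ is an equivariant isometry of $V$ onto $\Delta^-$. The stabilizer in Spin(7) of a unit vector is $\mathrm G_2$, and that of an orthonormal pair is $\mathrm{SU}(3)$.

A nonzero decomposable 2-form is invertible in the Clifford algebra, so it cannot annihilate $\psi$. Therefore

$$\mathfrak h\cap\mathfrak{so}(W)=0\quad\text{for every subspace }W\subset V\text{ with }\dim W\le3.\tag{3}$$

**The Bianchi identity.** Since $\nabla T=0$, the first Bianchi identity [KN, Ch. III] reads

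$$\mathfrak S\,R(X,Y)Z=\mathfrak S\,T(T(X,Y),Z),\tag{4}$$

where $\mathfrak S$ is the cyclic sum. For $\mathfrak k\subset\mathfrak{so}(V)$ let

$$\mathcal K(\mathfrak k)=\{S\in\Lambda^2V\otimes\mathfrak k:\ \mathfrak S\,S(X,Y)Z=0\}.$$

Its elements are algebraic curvature tensors, so they have the usual pair symmetry.

**(F1)** *If $\mathcal K(\mathfrak h)=0$, then (I) holds.*

The right side of (4) is parallel, so $\nabla_XR\in\mathcal K(\mathfrak h)$ for all $X$. Hence $\nabla R=0$. By the Ambrose–Singer theorem [TV], a complete, simply connected manifold with a metric connection having parallel skew torsion and parallel curvature is naturally reductive.

**(F2)** *If $\zeta$ is an invariant vector, then $(T_\zeta)_*T=0$.*

Pair (4) with $\zeta$. The left side vanishes, and the right side becomes $-\mathfrak S\,T(X,Y,T_\zeta Z)$.

**Splitting.** Say that an orthogonal invariant decomposition $V=V_1\oplus V_2$ *splits* $T$ if $T=T_1+T_2$ with $T_i\in\Lambda^3V_i$.

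**(F3)** *In this case $(M,g,T)=(M_1,g|_{M_1},T_1)\times(M_2,g|_{M_2},T_2)$, and $\mathfrak h=\mathfrak h_1\oplus\mathfrak h_2$ with $\mathfrak h_i\subset\mathfrak{so}(V_i)$.*

Every $T_X$ preserves $V_i$. So the $V_i$ define $\nabla^g$-parallel distributions, and de Rham's theorem applies. For $X\perp V_i$ we have $\nabla^g_XT_i=-\frac12(T_X)_*T_i=0$. Thus $T_i$ comes from $M_i$, and $\nabla$ is a product connection. This argument does not use the Spin(7)-structure.

**(F4)** *If $W\oplus W^\perp$ splits $T$ and $1\le\dim W\le3$, then $\mathfrak h$ acts trivially on $W$. If moreover $W\subset\ker T:=\{X:T_X=0\}$, then (II) holds.*

The first claim follows from (F3) and (3). For the second, apply (F3) to a line in $W$. The holonomy then lies in $\mathrm G_2$.

## 3. The second spinor

**Lemma 1.** *$V$ has an invariant subspace of dimension $1$, $2$ or $3$.*

*Proof.* Clifford multiplication by $T$ is nonzero and symmetric, and it exchanges $\Delta^+$ and $\Delta^-$. So it is nonzero on $\Delta^-$, and

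$$f:V\to\Delta^+,\qquad f(X)=T\cdot X\cdot\psi,$$

is a nonzero equivariant map. If $V$ were irreducible, $f$ would be bijective and $f^{-1}(\psi)$ would span an invariant line. Hence $V$ is reducible.

If the lemma fails, then $V=V_1\oplus V_2$ with both summands irreducible of dimension $4$. The components of $T$ are invariant elements of $\Lambda^3V_i\cong V_i$ and of $\mathrm{Hom}(V_j,\Lambda^2_\pm V_i)$ for $j\neq i$. They all vanish by irreducibility, since $\dim\Lambda^2_\pm V_i=3$. This contradicts $T\ne0$. ∎

Let $w_1,\dots,w_k$ be an orthonormal basis of such a subspace. Its volume form is invariant, so $w_1\cdots w_k\cdot\psi$ is an invariant unit spinor. This spinor is orthogonal to $\psi$: for $k=1,3$ it lies in $\Delta^-$, and for $k=2$ the operator $w_1w_2$ is skew. This proves the first assertion of Theorem A, without using completeness.

## 4. The trichotomy

By (F1) we may assume $\mathcal K(\mathfrak h)\ne0$. Choose $\mathfrak n$ minimal among the ideals of $\mathfrak h$ with $\mathcal K(\mathfrak n)\ne0$, and put

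$$H=\operatorname{span}(\mathfrak nV),\qquad U=H^\perp=\{X:\mathfrak nX=0\}.$$

Both spaces are invariant, because $\mathfrak n$ is an ideal.

**Lemma 2.** *$\mathfrak n$ acts irreducibly on $H$, and $\dim H\in\{4,6,7\}$.*

*Proof.* Let $V_1\subset H$ be $\mathfrak n$-invariant, let $V_2=V_1^\perp\subset V$, and take $0\ne S\in\mathcal K(\mathfrak n)$. Pair symmetry gives $S(V_1,V_2)=0$. The Bianchi identity then gives $S(V_i,V_i)V_j=0$ for $i\ne j$. So $S=S_1+S_2$ with $S_i\in\mathcal K(\mathfrak n_i)$, where $\mathfrak n_i=\mathfrak n\cap\mathfrak{so}(V_i)$.

Each $\mathfrak n_i$ is an ideal of $\mathfrak n$. It is also an ideal of $\mathfrak h$, since $\mathfrak h=\mathfrak n\oplus\mathfrak n^\perp$ is a sum of commuting ideals. By minimality $\mathfrak n=\mathfrak n_1$ or $\mathfrak n=\mathfrak n_2$, so $V_1=H$ or $V_1=0$.

Now $\dim H\ge4$ by (3), and $\dim H\le7$ by Lemma 1. Suppose $\dim H=5$, and let $u_1,u_2,u_3$ be an orthonormal basis of $U$. Then $u_1u_2u_3\cdot\psi=X\cdot\psi$ for an invariant unit vector $X$, which must lie in $U$. But $g(X,u_1)=\langle u_2u_3\cdot\psi,\psi\rangle=0$, and likewise $X\perp u_2,u_3$. This is a contradiction. ∎

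Let $\mathfrak c$ be the centralizer of $\mathfrak n$ in $\mathfrak{so}(H)$. By Schur's lemma, $H$ is a vector space over $\mathrm{End}_{\mathfrak n}(H)\cong\mathbb R$, $\mathbb C$ or $\mathbb H$, and $\mathfrak c$ consists of imaginary elements of this algebra. So nonzero elements of $\mathfrak c$ are multiples of orthogonal complex structures, and commuting elements of $\mathfrak c$ are linearly dependent. For $\dim H=7,6,4$ we get $\dim\mathfrak c\le0,1,3$ respectively. In every case

$$\dim\mathfrak c<\dim U.\tag{5}$$

For $u,v\in U$ the vector $T(u,v)$ is annihilated by $\mathfrak n$, so it lies in $U$. Hence, for an orthonormal basis $(u_a)$ of $U$,

$$T=T^H+\sum_au_a\wedge\mu(u_a)+T^U,$$

where $T^H\in\Lambda^3H$, $T^U\in\Lambda^3U$, and $\mu:U\to\Lambda^2H$ is linear. Each of the three terms is invariant. In particular $\mu(U)\subset\mathfrak c$. If $\dim H=4$, then $T^H=0$, because $\Lambda^3H\cong H$.

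**Case 1: $T^U=0$.** The invariant subspace $\ker\mu=U\cap\ker T$ is nonzero by (5). Its dimension is at most $3$, since otherwise $\dim H=4$ and $T=0$. So (II) holds by (F4).

**Case 2: $T^U\ne0$.** Then $\dim U\ge 3$, so $\dim U=\dim H=4$. Write $T^U=*_U\zeta$ with $\zeta\in U$ nonzero and invariant. Thus $T^U$ is a nonzero multiple of the volume form of $W=U\cap\zeta^\perp$, and $T_\zeta=\mu(\zeta)$. If $\mu(\zeta)=0$, then (II) holds by (F4).

Otherwise $\mu(\zeta)$ is a nonzero multiple of the Kähler form $\omega_1$ of an invariant complex structure on $E_1:=H$. By (F2),

$$0=(T_\zeta)_*T=\sum_au_a\wedge[\mu(\zeta),\mu(u_a)].$$

So $\mu(U)=\mathbb R\omega_1$. That is, $T=2\xi_1\wedge\omega_1+T^U$ for an invariant vector $\xi_1\in U$ with $g(\xi_1,\zeta)\ne0$.

If the projection of $\xi_1$ to $W$ is nonzero, call it $w$. If it is zero, then $W\oplus W^\perp$ splits $T$, so $\mathfrak h$ acts trivially on $W$ by (F4); in that case take any nonzero $w\in W$. Either way $w$ is invariant. Let $\omega_2$ be an area form of the plane $E_2=W\cap w^\perp$. Then $T^U=2\xi_2\wedge\omega_2$ for a nonzero multiple $\xi_2$ of $w$. We have shown that

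$$T=2\xi_1\wedge\omega_1+2\xi_2\wedge\omega_2,\tag{6}$$

where all $\xi_i,\omega_i$ are parallel and $\xi_1,\xi_2$ is a basis of $(E_1\oplus E_2)^\perp$. **This basis need not be orthogonal.**

Finally we fix a sign. Choose an orthonormal basis with $\omega_1=e_{12}+e_{34}$ and $\omega_2=e_{56}$. The algebra $\mathfrak n\subset\mathfrak u(E_1)$ is irreducible, hence non-Abelian, so it contains $\mathfrak{su}(E_1)$. Therefore $\mathfrak h=\mathfrak{su}(E_1)\oplus\mathfrak a$ with $\mathfrak a\subset\operatorname{span}(\omega_1,\omega_2)$, and $e_{12}\cdot\psi=e_{34}\cdot\psi$.

For $a\omega_1+b\omega_2\in\mathfrak a$ we get $2a\,e_{12}\cdot\psi=-b\,e_{56}\cdot\psi$, so $|b|=2|a|$. After replacing $(\xi_2,\omega_2)$ by $(-\xi_2,-\omega_2)$ if necessary, $\mathfrak a\subset\mathbb R(\omega_1-2\omega_2)$. Hence

$$\mathfrak h\subset\mathfrak{su}(E),\qquad\text{where }E=E_1\oplus E_2\text{ has Kähler form }\omega_1+\omega_2.\tag{7}$$

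It remains to recognize (6) and (7) as case (III).

## 5. Twisted products

Let $(\xi,\eta,J)$ be an almost contact metric structure, and put $\omega=g(J\cdot,\cdot)$. It is Sasakian when $\nabla^g\xi=J$ and $\nabla^g_XJ=\xi\wedge X$. The form $T=2\eta\wedge\omega$ satisfies $T_\xi=2J$ and $[J,T_X]=2\xi\wedge X$. So the structure is Sasakian exactly when $\nabla^g+\frac12T$ preserves $\xi$ and $J$ (cf. [FI]).

Now let $M$ be any simply connected 8-manifold with a splitting

$$TM=E_1\oplus E_2\oplus\mathbb R\xi_1\oplus\mathbb R\xi_2,$$

where $E_1,E_2$ have real ranks $4,2$ and carry Hermitian structures $(g_i,J_i,\omega_i)$. Extend these tensors by zero. Let $\eta_1,\eta_2$ be the 1-forms that vanish on $E=E_1\oplus E_2$ and satisfy $\eta_i(\xi_j)=\delta_{ij}$. Call a connection *adapted* if it preserves all of $\xi_i,\eta_i,g_i,J_i$.

Define $g_q$ and $T_q$ by (1), and let $\nabla^q$ be the $g_q$-metric connection with torsion $T_q$. The metrics $g_q$ are uniformly equivalent to one another. Assume that they are complete.

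**Lemma 3.** *$\nabla^q$ is adapted if and only if these data come from a product $M=N_1\times N_2$ of Sasakian manifolds. In that case its holonomy algebra lies in $\mathfrak{su}(E,J_1+J_2)$ if and only if (2) holds.*

*Proof.* Put $\theta_j=g_q(\xi_j,\cdot)=\sum_iq_{ij}\eta_i$. Then $T_q=2\sum_j\theta_j\wedge\omega_j$, and raising an index with $g_q$ gives

$$T_q(X,Y)=2\sum_j\big(\omega_j(X,Y)\xi_j+\theta_j(X)J_jY-\theta_j(Y)J_jX\big).$$

So the connection $D$ defined by

$$\nabla^q=D+2\sum_j\theta_j\otimes J_j\tag{8}$$

has torsion $2\sum_j\omega_j\otimes\xi_j$, and it is adapted if $\nabla^q$ is. Conversely, take any adapted $D$ with this torsion. Then the right side of (8) is adapted and has torsion $T_q$, so it equals $\nabla^q$.

The existence of such a $D$ does not depend on $q$. For the first claim we may therefore take $q$ to be the identity matrix. Then $(E_1\oplus\mathbb R\xi_1)\oplus(E_2\oplus\mathbb R\xi_2)$ is orthogonal, and $T_q$ has no mixed terms. The claim follows from (F3) and the description of Sasakian structures above.

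On $N_1\times N_2$, give $E_i$ the pullback of the Levi-Civita connection of the local Kähler quotient $N_i/\xi_i$, and declare the $\xi_i$ parallel. This connection is adapted and has torsion $\sum_jd\eta_j\otimes\xi_j$, so it is $D$. Its curvature on $\Lambda^3_{\mathbb C}E$ is $-\sqrt{-1}(\rho_1+\rho_2)$. The complex traces of $J_1$ and $J_2$ are $2\sqrt{-1}$ and $\sqrt{-1}$. By (8), the curvature of $\nabla^q$ on $\Lambda^3_{\mathbb C}E$ is therefore

$$\sqrt{-1}\,(4\,d\theta_1+2\,d\theta_2-\rho_1-\rho_2).\tag{9}$$

Since $d\theta_j=2\sum_iq_{ij}\omega_i$, this vanishes exactly when (2) holds. ∎

**End of the proof of Theorem A.** In the situation of (6), put $q_{ij}=g(\xi_i,\xi_j)$. Then $g=g_q$, $T=T_q$, and $\nabla=\nabla^q$ is adapted. Lemma 3 and (7) give (III). ∎

### Proof of Theorem B

*The Spin(7)-structure.* On an admissible twisted product, Lemma 3 shows that $\nabla^q$ has holonomy in $\mathrm{SU}(E)=\mathrm{SU}(3)\subset\mathrm{Spin}(7)$. So it preserves a Spin(7)-structure with metric $g_q$, and by uniqueness it is the characteristic connection. The torsion $T=T_q$ is nonzero and parallel, and $\mathfrak{iso}(T)\supset\mathfrak{su}(E_1)$ is non-Abelian.

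*Reducibility.* If $q_{12}=0$, then $g=g_q$ is visibly a product. Suppose $q_{12}\ne0$.

The vector field $Z_i$ that is $g$-dual to $\eta_i$ is $\nabla^q$-parallel. So $\nabla^gZ_i=\frac12T_{Z_i}=J_i$, and $Z_i$ is Killing. For $X\in E_i$ we have $T_X=-2\xi_i\wedge J_iX$. The standard identity $R^g(X,Z)=\nabla^g_X(\nabla^gZ)$ for Killing fields gives

$$R^g(X,Z_i)=\nabla^g_XJ_i=\tfrac12[J_i,T_X]=\xi_i\wedge X.$$

A $\nabla^g$-parallel orthogonal projection $P$ commutes with all these rotations. It is therefore a scalar on each plane $\operatorname{span}(\xi_i,X)$, and hence a scalar $p_i$ on $E_i\oplus\mathbb R\xi_i$. Now

$$p_1q_{12}=g(P\xi_1,\xi_2)=g(\xi_1,P\xi_2)=p_2q_{12}.$$

So $P$ is $0$ or the identity, and $g$ is not a Riemannian product, even locally.

*A compact counterexample.* Let $Q\subset\mathbb{CP}^3$ be a smooth quartic surface. It is a K3 surface, so it is simply connected, has $b_2=22$, and has even intersection form. Its hyperplane class $h$ satisfies $h^2=4$ and is therefore primitive. By Yau's theorem [Y], the class $\pi h$ contains a Ricci-flat Kähler form $\omega_1$.

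Let $N_1\to Q$ be the circle bundle with a connection form $\eta_1$ satisfying $d\eta_1=2\omega_1$. It is Sasakian, with $\rho_1=0$. Since $h$ is primitive, the homotopy sequence gives $\pi_1(N_1)=0$ and $\pi_2(N_1)=\mathbb Z^{21}$. Let $N_2$ be the unit sphere $S^3$, for which $\rho_2=4\omega_2$. Take

$$q=\begin{pmatrix}1&-2\\-2&5\end{pmatrix},\qquad\text{so that}\qquad g_q=g_Q+g_{S^3}+(\eta_1-2\eta_2)^2.$$

Then (2) holds. Since $q_{12}\ne0$, the compact manifold $M=N_1\times_qS^3$ is not a Riemannian product.

Suppose $M=G/L$ with $G$ a Lie group acting effectively by isometries and $L$ compact. The isotropy representation embeds $L$ in $\mathrm O(8)$, so $\pi_1(L)$ has rank at most $4$. Since $\pi_2(G)=0$, the group $\pi_2(M)=\mathbb Z^{21}$ embeds in $\pi_1(L)$. This is impossible, so $M$ is not homogeneous. ∎

**The error in [P].** The proof of [P, Theorem 6.7] treats the torsion $u\wedge\omega_1+v\wedge\omega_2$, where

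$$u=(a_2+b_1)e_7+a_1e_8,\qquad v=(5a_2-2b_1)e_7+5a_1e_8.$$

It applies the splitting theorem to $E_1\oplus\mathbb Ru$ and $E_2\oplus\mathbb Rv$. These spaces are orthogonal only when $g(u,v)=0$. In our notation $g(u,v)=4q_{12}$, which need not vanish.

## 6. The finer statements

This section is not needed for Theorems A and B. It derives Puhle's results for particular algebras $\mathfrak g=\mathfrak{iso}(T)\supset\mathfrak h$. His algebras act on $V$ as follows.

- $\mathfrak g_2$ and $\mathfrak{so}_{ir}(3)$ fix $e_8$ and act irreducibly on $\mathbb R^7=e_8^\perp$. We write $\varphi$ for the $\mathrm G_2$-form.
- $\mathfrak{su}(2)\oplus\mathfrak{su}_c(2)\subset\mathfrak g_2$ is $\mathfrak{so}(4)=\Lambda^2_-\oplus\Lambda^2_+$, acting on $\mathbb R^7=\mathbb R^4\oplus\Lambda^2_+$. Its subalgebra $\mathbb R\oplus\mathfrak{su}_c(2)$ is the sum of a line in $\Lambda^2_-$ and $\Lambda^2_+$.
- $\mathfrak{su}(3)$ and its subalgebras $\mathfrak{so}(3)$ and $\mathfrak u(2)=\mathfrak s(\mathfrak u(2)\oplus\mathfrak u(1))$ act in the standard way on $E=\mathbb C^3$, and trivially on $E^\perp=\mathbb R^2$.
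- $\mathbb R\oplus\mathfrak{su}(2)$ is spanned by $\Lambda^2_-\mathbb R^4$ and $A=e_{12}+e_{34}+2e_{56}-4e_{78}$.

**Proposition C.** *Assume $(\star)$.*

1. *If $\mathfrak h\subset\mathfrak{so}_{ir}(3)\subset\mathfrak g$, then $M$ is homothetic to $\mathbb R\times\mathrm{SO}(5)/\mathrm{SO}_{ir}(3)$.*
2. *The case $\mathfrak g=\mathbb R\oplus\mathfrak{su}(2)$ does not occur.*
3. *If $\mathfrak g=\mathfrak g_2$ or $\mathfrak{su}(2)\oplus\mathfrak{su}_c(2)$, then (II) holds with $Y$ cocalibrated.*
4. *If $\mathfrak g$ is $\mathbb R\oplus\mathfrak{su}_c(2)$, $\mathfrak{so}(3)$ or Abelian, then (I) holds.*
5. *Let $\mathfrak g=\mathfrak{su}(3)$ or $\mathfrak{so}(3)$. Then either $M=\mathbb R^2\times X^6$ with $X$ almost Hermitian of class $W_1\oplus W_3$, or $M$ is homothetic to $\mathbb R\times N^7$ with $N$ Sasakian and $\mathrm{Ric}_N=10g_N-4\eta\otimes\eta$. Conversely, every complete, simply connected product of the latter kind carries a structure satisfying $(\star)$ with $\mathfrak h\subset\mathfrak{su}(3)$.*
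6. *If $\mathfrak g=\mathfrak u(2)$, then (II) holds when $E^\perp\cap\ker T\ne0$, and (III) holds otherwise.*

Parts 1 and 2 cover the uniqueness statements [P, Theorems 6.2 and 6.6], the second of which turns out to be vacuous. Parts 3–5 give Theorem 6.5, Proposition 6.1 and Theorems 6.3–6.4 of [P]. Part 6 gives Theorem 6.8 and the corrected Theorem 6.7.

*Proof.* **1.** Put $\mathfrak s=\mathfrak{so}_{ir}(3)$. Its weights on $\mathbb R^7$ are $0,\pm1,\pm2,\pm3$, so its nonzero elements have rank $6$.

We first show $\mathcal K(\mathfrak s)=0$. By pair symmetry, an element of $\mathcal K(\mathfrak s)$ has the form $\sum\lambda_i\,\alpha_i\otimes\alpha_i$ for a basis $\alpha_1,\alpha_2,\alpha_3$ of $\mathfrak s$. The Bianchi identity says $\sum\lambda_i\,\alpha_i\wedge\alpha_i=0$. Choose $0\ne X\in\mathbb R^7$ with $\alpha_3X=0$. Its stabilizer is a proper subalgebra of $\mathfrak s$, hence equals $\mathbb R\alpha_3$. So $\alpha_1X$ and $\alpha_2X$ are independent. Contracting with $X$ and wedging with $\alpha_2X$ gives

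$$\lambda_1\,\alpha_2X\wedge\alpha_1X\wedge\alpha_1=0.$$

As $\alpha_1$ has rank greater than $4$, we get $\lambda_1=0$. Likewise $\lambda_2=\lambda_3=0$.

Thus $\nabla R=0$, and $T$ determines $R$ through (4). There is no nonzero $\mathfrak s$-invariant 2-form on $\mathbb R^7$. On $\Lambda^3\mathbb R^7$ the weights $0$ and $1$ have multiplicities $5$ and $4$, so the $\mathfrak s$-invariant 3-forms are the multiples of $\varphi$. Hence the pair $(T,R)$ is unique up to scaling and the action of $\pm\mathrm{Id}$.

A complete, simply connected manifold with parallel torsion and curvature is determined by these tensors at one point [KN, Ch. VI, §7]. The space $\mathbb R\times\mathrm{SO}(5)/\mathrm{SO}_{ir}(3)$ with its canonical connection satisfies the hypotheses, so it is homothetic to $M$.

**2.** Put $U=\operatorname{span}(e_5,\dots,e_8)$. Invariance under $\Lambda^2_-\mathbb R^4$ gives $T=\sum_{a\ge5}e_a\wedge\mu(e_a)+T^U$ with $\mu:U\to\Lambda^2_+\mathbb R^4$, as in Section 4. Since $A$ is invertible on $U\cong\Lambda^3U$, we have $T^U=0$.

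The element $A$ rotates $W=\operatorname{span}(e_7,e_8)$ with speed $4$, whereas its speeds on $\Lambda^2_+$ are $0$ and $2$. So $\mu(W)=0$. By (F4), $\mathfrak h$ acts trivially on $W$. Hence $\mathfrak h\subset\Lambda^2_-$, and $e_5$ is invariant.

By (F2), $\mu(e_5)$ and $\mu(e_6)$ commute, so they are dependent. The kernel of $\mu$ in $\operatorname{span}(e_5,e_6)$ is thus nonzero and $A$-invariant, so it is the whole plane. This gives $T=0$, a contradiction.

**3.** The irreducible summands of $\mathbb R^7$ are inequivalent and of real type. So $\mathbb R^7$ has no nonzero $\mathfrak g$-invariant 2-form. Therefore $T_{e_8}=0$, which gives (II). For the same reason $\delta\varphi=\frac12\sum_ae_a\lrcorner\,(T_{e_a})_*\varphi$ vanishes.

**4.** Suppose $\mathcal K(\mathfrak h)\ne0$. The algebra $\mathfrak n\subset\mathfrak g$ of Lemma 2 is non-Abelian, which excludes Abelian $\mathfrak g$. In the other two cases $\mathfrak n$ must contain $[\mathfrak g,\mathfrak g]$. Then $H$ is $\mathbb R^4\oplus\mathbb R^3$ or $\mathbb R^3\oplus\mathbb R^3$, contradicting irreducibility.

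**5.** Let $J$ and $\omega$ be the complex structure and Kähler form of $E$. There is no nonzero $\mathfrak g$-invariant vector in $E$, and the $\mathfrak g$-invariant 2-forms on $E$ are the multiples of $\omega$. So $T=2\xi\wedge\omega+T^E$ with $\xi\in E^\perp$ and $T^E\in\Lambda^3E$. By (F2), $|\xi|^2J_*T^E=0$. The operator $J_*$ is invertible on $\Lambda^3E$, since its eigenvalues are odd multiples of $\sqrt{-1}$. Hence $\xi=0$ or $T^E=0$.

If $\xi=0$, then (F3) gives $M=\mathbb R^2\times X^6$. An almost Hermitian structure preserved by a metric connection with skew torsion has class $W_1\oplus W_3\oplus W_4$ [FI]. Here its $W_4$-part is a $\mathfrak g$-invariant vector in $E$, so it vanishes.

If $T^E=0$, rescale so that $|\xi|=1$. Then $M=\mathbb R\times N^7$ with $N$ Sasakian. For any such product, the computation of (9) shows that $\Lambda^3_{\mathbb C}E$ has curvature $\sqrt{-1}(12\omega-\rho)$. So $\mathfrak h\subset\mathfrak{su}(3)$ is equivalent to $\rho=12\omega$. On a Sasakian 7-manifold, $\mathrm{Ric}_N\,\xi=6\xi$, and on $E$ the tensor $\mathrm{Ric}_N$ is the transverse Ricci tensor minus $2g_N$. This gives the stated formula and the converse.

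**6.** In the same way, $T=2\xi_1\wedge\omega_1+2\xi_2\wedge\omega_2+T^E$ with $\xi_i\in E^\perp$. If $E^\perp\cap\ker T\ne0$, apply (F4). Otherwise $\xi_1,\xi_2$ are independent, so $T_\zeta=J$ for some $\zeta\in E^\perp$. Then (F2) gives $T^E=0$. So (6) and (7) hold, and Lemma 3 gives (III). ∎
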